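\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\con}{{}^\smallfrown}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\w}{\mathrm{W}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\HJ}{\mathrm{HJ}}

\begin{document}
\title{A short proof of the dual Ramsey theorem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Todorcevic and Tyros which extends the Graham--Rothschild Theorem to variable words indexed by homogeneous trees. The proof uses only the Hales--Jewett Theorem and Ramsey's Theorem, and it yields primitive recursive bounds.
\end{abstract}

\maketitle

\section{Introduction}
The Graham--Rothschild Theorem \cite{GR}, published in 1971, extends the Hales--Jewett Theorem \cite{HJ} from colorings of words to colorings of words with variables. It says that, for large $n$, every $r$-coloring of the $k$-parameter words of length $n$ is constant on those obtained by substitution from some $m$-parameter word. In 2022, S.~Todorcevic and K.~Tyros \cite{TT} proved an analogue in which the positions of a word are the nodes of a homogeneous tree. The purpose of this note is to give a short proof of their theorem. We begin with the notation needed for its statement.

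\subsection{Complete skew trees}
Fix a positive integer $b$ and put $B=\{0,\dots,b-1\}$. We write $b^n$ and $b^{<n}$ for the sets of sequences in $B$ of length $n$ and of length less than $n$. The length of $s$ is $|s|$, its initial segment of length $j$ is $s\upharpoonright j$, and $s\con t$ is a concatenation. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$, and $s\sqsubset t$ if it is a proper one. Finally, $s\prec t$ means that either $|s|<|t|$, or $|s|=|t|$ and $s$ precedes $t$ lexicographically.

A \emph{$k$-complete skew subtree} of $b^{<n}$ is the image of a map $\I:b^{<k}\to b^{<n}$ with the following properties.
\begin{enumerate}
\item[(i)] $\I(s)\con i\sqsubseteq \I(s\con i)$ whenever $s\con i\in b^{<k}$.
\item[(ii)] If $|s|<|t|$, then $|\I(s)|<|\I(t)|$.
\item[(iii)] If $s\prec t$, then $|\I(s)|\mik|\I(t)|$.
\end{enumerate}
This is the definition of \cite{TT}, phrased through the canonical isomorphism of the subtree with $b^{<k}$. The subtree determines $\I$, since $\I(\emptyset)$ is its minimum and $\I(s\con i)$ is its least node extending $\I(s)\con i$.

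\subsection{Variable words indexed by trees}
Let $\Lambda$ be a finite nonempty alphabet, and take for every sequence $s$ a distinct variable $v_s\notin\Lambda$. The set $\w_{v,k}(b,n,\Lambda)$ consists of the maps
\[f:b^{<n}\to\Lambda\cup\{v_s:s\in b^{<k}\}\]
such that every set $f^{-1}(v_s)$ has a $\sqsubseteq$-least element $\I_f(s)$ and the map $\I_f$ satisfies (i)--(iii). (In \cite{TT} the variable $v_s$ is named after the node $\I_f(s)$.) For $f$ in $\w_{v,m}(b,n,\Lambda)$ and $k\mik m$, let $\w_{v,k}(f)$ be the set of those $g$ in $\w_{v,k}(b,n,\Lambda)$ that are obtained from $f$ by substituting a letter or a variable for each variable of $f$.

\begin{rem}
In \cite{TT} the set $\w_{v,k}(f)$ is defined by the condition $[g]_\Lambda\subseteq[f]_\Lambda$, where the span $[f]_\Lambda$ consists of the words obtained by substituting letters for the variables of $f$. If $|\Lambda|\meg2$, the two definitions agree. Indeed, substitution clearly shrinks the span. Conversely, any two distinct symbols receive distinct letters under some substitution. So $[g]_\Lambda\subseteq[f]_\Lambda$ forces $g$ to agree with $f$ wherever $f$ has a letter, and to be constant on each $f^{-1}(v_s)$. If $|\Lambda|=1$, all spans coincide and the theorem below has to be read with substitutions. That case is the Milliken--Taylor theorem for trees \cite[Theorem 4]{TT}.
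\end{rem}

\subsection{Main result}
We prove \cite[Theorem 3]{TT}, with a bound.

\begin{thm}[Todorcevic--Tyros]\label{main}
Let $b,\ell,k,m,r$ be positive integers with $k\mik m$. Then some integer $n_0$ has the following property. If $n\meg n_0$ and $|\Lambda|=\ell$, then every $r$-coloring of $\w_{v,k}(b,n,\Lambda)$ is constant on $\w_{v,k}(f)$ for some $f$ in $\w_{v,m}(b,n,\Lambda)$.

Moreover, the least such $n_0$ is bounded by a primitive recursive function of $b,\ell,k,m,r$.
\end{thm}

The last assertion appears to be new. The bounds obtained in \cite{TT} are not primitive recursive.

\subsection{The method and earlier work}
The proof in \cite{TT}, the only one we know of, has two stages. The first is a Hales--Jewett theorem for mixed products of three kinds of spaces, proved by a double induction from a strengthened form of the Hales--Jewett Theorem. The second is an induction over partial skew trees, which also uses Milliken's tree theorem \cite{Mi}.

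We use none of these results. A single application of the Hales--Jewett Theorem makes a coloring insensitive at one node (Lemma \ref{node}), and we treat all the nodes in this way, twice. After the first pass, a cone in which no variable makes its first appearance can be erased without changing the color. After the second, the color of $g$ depends only on the numbers $|\I_g(s)|$, and Ramsey's Theorem finishes the proof.

Several ideas are borrowed. Insensitivity, and the device of coloring one block by the colors of all its completions, come from S.~Shelah's proofs of the Hales--Jewett and Graham--Rothschild Theorems \cite{Sh}; see also \cite{DK,Ty}. Treating earlier variables as letters is customary in proofs of the Graham--Rothschild Theorem, and is done in \cite{TT} too. The idea of first confining the color to a branch, and then applying the Hales--Jewett Theorem to pairs of a letter and a direction, is that of \cite[Lemma 14 and Proposition 15]{TT}. What we add is a notion of insensitivity at a node which does not refer to $k$ or to the shape of a word, and which survives the treatment of the remaining nodes. This removes the mixed products and the induction over partial trees.

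\section{Background material}
We need two classical results.

\begin{thm}[Hales--Jewett \cite{HJ}]\label{HJ}
For all positive integers $a,r$ there is a least positive integer $L=\HJ(a,r)$ with the following property. If $A$ is a nonempty set with at most $a$ elements and $A^L$ is colored with at most $r$ colors, then there is a monochromatic line. That is, for some nonempty $X\subseteq\{0,\dots,L-1\}$ and some $(\alpha_j)_{j\notin X}$ in $A$, all points which are constant on $X$ and equal to $\alpha_j$ at each $j\notin X$ have the same color.
\end{thm}

\begin{thm}[Ramsey \cite{Ra}]\label{Ramsey}
For all positive integers $p\mik q$ and $r$ there is a least integer $M=\mathrm{R}(p,q,r)$ such that every $r$-coloring of the $p$-element subsets of $\{0,\dots,M-1\}$ is constant on the $p$-element subsets of some $q$-element set.
\end{thm}

Both $\HJ$ and $\mathrm{R}$ have primitive recursive upper bounds, by \cite{Sh} and \cite{ER} respectively.

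\section{Trees and substitutions}
From now on we fix $\Lambda$ with $|\Lambda|=\ell$ and a letter $o\in\Lambda$, which serves as a blank.

\subsection{Tree notation}
A \emph{tree} is a finite nonempty set of sequences in $B$ that is closed under initial segments. The \emph{cone} of a node $s$ of a tree $T$ is $T_s=\{t\in T:s\sqsubseteq t\}$. We call $s$ \emph{full of height $h$} if $T_s=\{s\con y:y\in b^{<h}\}$.

\subsection{Variable words on arbitrary trees}
For trees $S$ and $T$, let $\V(S,T)$ be the set of maps $f:T\to\Lambda\cup\{v_s:s\in S\}$ such that
\begin{enumerate}
\item[(a)] every $f^{-1}(v_s)$ has a $\sqsubseteq$-least element $\I_f(s)$, called the \emph{origin} of $v_s$;
\item[(b)] $\I_f(s)\con i\sqsubseteq\I_f(s\con i)$ whenever $s\con i\in S$.
\end{enumerate}
By (b), the map $\I_f$ is injective, it preserves longest common initial segments, and
\begin{equation}\label{embed}
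s\sqsubseteq t\iff\I_f(s)\sqsubseteq\I_f(t),\qquad
s\con i\sqsubseteq t\iff\I_f(s)\con i\sqsubseteq\I_f(t).
\end{equation}
An element $f$ of $\V(b^{<m},b^{<n})$ is \emph{graded} if $\I_f$ satisfies condition (ii) of the introduction. It belongs to $\w_{v,m}(b,n,\Lambda)$ if $\I_f$ also satisfies (iii).

For $f\in\V(S,T)$ and any map $w$ on $S$, let $f\cdot w$ be the map on $T$ obtained by simultaneously replacing each $v_s$ in $f$ by $w(s)$. If $g\in\V(R,S)$, then \eqref{embed} gives $f\cdot g\in\V(R,T)$ and $\I_{f\cdot g}=\I_f\circ\I_g$. Moreover $(f\cdot g)\cdot w=f\cdot(g\cdot w)$, and products of graded words are graded. We also need a converse.

\begin{lem}\label{factor}
If $f\in\V(S,T)$, $g\in\V(R,T)$ and $g=f\cdot g'$, then $g'\in\V(R,S)$.
\end{lem}
\begin{proof}
Let $x\in R$. The set $g^{-1}(v_x)$ is the union of the sets $f^{-1}(v_s)$ with $g'(s)=v_x$. Hence its least element is $\I_f(s)$ for one such $s$. By \eqref{embed}, this $s$ is the least node at which $g'$ equals $v_x$, and (b) passes from $g$ to $g'$.
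\end{proof}

\subsection{Words with prescribed levels}
Let $S$ be a tree and let $\lambda:S\to\{0,\dots,n-1\}$ be strictly increasing along $\sqsubset$. Define $e_\lambda\in\V(S,b^{<n})$ as follows. The origin $\I(\emptyset)$ consists of $\lambda(\emptyset)$ zeros, and $\I(s\con i)$ is $\I(s)\con i$ extended by zeros to length $\lambda(s\con i)$. Each variable occurs only at its origin, and every other node carries $o$.

\section{An insensitivity theorem for words indexed by trees}
In this section $\Gamma$ is a fixed finite set containing $\Lambda$, and a \emph{word on $T$} is any element of $\Gamma^T$. A coloring $c$ of $\Gamma^T$ and an $f\in\V(S,T)$ induce the coloring $c_f(w)=c(f\cdot w)$ of $\Gamma^S$. Note that $(c_f)_g=c_{f\cdot g}$.

\subsection{Prunable and insensitive colorings}
Let $w$ be a word on $T$ and $s\in T$. A symbol of $\Gamma$ is \emph{old at $s$} in $w$ if it belongs to $\Lambda$ or equals $w(t)$ for some $t\sqsubset s$. A symbol old at $s$ is old at every extension of $s$. If $f\in\V(S,T)$, a symbol old at $s$ in a word $w$ on $S$ is old at $\I_f(s)$ in $f\cdot w$.

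\begin{defn}
Suppose that all values of $w$ on $T_s$ are old at $s$. To \emph{prune} $w$ at $s$ is to replace all these values by $o$. A coloring of $\Gamma^T$ is \emph{prunable} if pruning never changes the color.
\end{defn}

For $a\in\Gamma$, $i\in B$ and $z\in\Gamma^{b^{<h}}$, let $\langle a,i,z\rangle$ be the word on $b^{<h+1}$ with value $a$ at $\emptyset$, value $z(y)$ at $i\con y$, and value $o$ elsewhere. (If $h=0$, then $z$ is empty.) When $s\in T$ is full of height $h+1$, we write a word on $T$ as a pair: its restriction $u$ to $T\setminus T_s$, and its part on $T_s$, viewed as a word on $b^{<h+1}$. The symbols old at $s$ depend only on $u$.

Throughout, $D$ is one of the two sets $\{0\}$ and $B$.

\begin{defn}
Let $s\in T$ be full of height $h+1$. A coloring $c$ of $\Gamma^T$ is \emph{$D$-insensitive at $s$} if
\[c(u,\langle a,i,z\rangle)=c(u,\langle o,0,z\rangle)\]
for all $u\in\Gamma^{T\setminus T_s}$, all $z\in\Gamma^{b^{<h}}$, all $i\in D$ and all $a$ old at $s$.
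\end{defn}

\begin{lem}\label{prune}
\begin{enumerate}
\item[(i)] A coloring of $\Gamma^{b^{<m}}$ that is $D$-insensitive at every node is prunable.
\item[(ii)] If $c$ is a prunable coloring of $\Gamma^T$ and $f\in\V(S,T)$, then $c_f$ is prunable.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Erase the values on the cone one at a time, longest nodes first. When a node is reached, the word on its cone is $\langle a,0,z\rangle$ with $a$ old and $z$ blank. So erasing $a$ does not change the color.

(ii) Let $w'$ arise by pruning $w$ at $s$, and let $C$ be the cone of $\I_f(s)$. The variables $v_t$ with $t\sqsupseteq s$ occur only in $C$, so $f\cdot w$ and $f\cdot w'$ agree outside $C$. If $v_t$ occurs in $C$, then $\I_f(t)$ is comparable with $\I_f(s)$. By \eqref{embed}, $t$ is comparable with $s$, so $w(t)$ and $w'(t)$ are old at $s$. Hence both $f\cdot w$ and $f\cdot w'$ can be pruned at $\I_f(s)$, with the same result.
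\end{proof}

The following is the main result of this section.

\begin{thm}\label{insensitive}
For all positive integers $m,r$ there is an integer $N(m,r)$, depending also on $b$ and $|\Gamma|$, with the following property. Let $n\meg N(m,r)$ and let $c$ be an $r$-coloring of $\Gamma^{b^{<n}}$. Assume that $D=\{0\}$ or that $c$ is prunable. Then there is a graded $f\in\V(b^{<m},b^{<n})$ such that $c_f$ is $D$-insensitive at every node of $b^{<m}$.
\end{thm}

\subsection{Proof of Theorem \ref{insensitive}}
Let $s$ be a full node of height $h+1$ in a tree $T$. Put
\[L=\HJ\big(b(|\Gamma|+|s|),\,r^{|\Gamma|^{|T|}}\big)
\quad\text{and}\quad
T'=(T\setminus T_s)\cup\{s\con y:y\in b^{<L+h}\}.\]
We call $T'$ the \emph{expansion of $T$ at $s$}. It replaces the node $s$ by a block of $L$ levels.

\begin{lem}\label{node}
Let $c$ be an $r$-coloring of $\Gamma^{T'}$, and assume that $D=\{0\}$ or that $c$ is prunable. Then there are $f\in\V(T,T')$ and $x_0,\dots,x_{b-1}\in b^L$ with the following properties.
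\begin{enumerate}
\item[(i)] $\I_f$ fixes every node outside $T_s$, sends $s$ into $\{s\con y:y\in b^{<L}\}$, and sends $s\con i\con y$ to $s\con x_i\con y$.
\item[(ii)] $c_f$ is $D$-insensitive at $s$.
\item[(iii)] If $t\not\sqsubseteq s$ is a full node of $T$ and $c$ is $D$-insensitive at $\I_f(t)$, then $c_f$ is $D$-insensitive at $t$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A=\Lambda\cup\{v_t:t\sqsubset s\}$. For $u\in\Gamma^{T\setminus T_s}$, define $\bar u:A\to\Gamma$ by $\bar u(a)=a$ for $a\in\Lambda$ and $\bar u(v_t)=u(t)$. The values of $\bar u$ are exactly the symbols old at $s$.

We read a point $\mathbf p=((a_j,i_j))_{j<L}$ of $(A\times D)^L$ as a labeled path $x=(i_0,\dots,i_{L-1})$ through the block. For $u\in\Gamma^{T\setminus T_s}$ and $z\in\Gamma^{b^{<h}}$, let $Q(\mathbf p,u,z)$ be the word on $T'$ that extends $u$ and has
\begin{itemize}
\item the value $\bar u(a_j)$ at $s\con(x\upharpoonright j)$, for $j<L$;
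\item the value $z(y)$ at $s\con x\con y$, for $y\in b^{<h}$;
\item the value $o$ on the rest of the cone of $s$.
\end{itemize}
Color $\mathbf p$ by the function $(u,z)\mapsto c(Q(\mathbf p,u,z))$. There are at most $|\Gamma|^{|T|}$ pairs $(u,z)$, so Theorem \ref{HJ} gives a monochromatic line $\{\mathbf p(a,i):(a,i)\in A\times D\}$. Here $\mathbf p(a,i)$ equals $(a,i)$ on a nonempty set $X$ of coordinates, and equals a fixed pair $(a_j,i_j)$ at each $j\notin X$.

Set $a_j=v_s$ for $j\in X$. For every $i\in B$, let $x_i\in b^L$ be equal to $i$ on $X$ and to $i_j$ at each $j\notin X$. Define $f$ on $T'$ by
\[
\begin{array}{ll}
f(t)=v_t & \text{for } t\in T\setminus T_s,\\[2pt]
f\big(s\con(x_i\upharpoonright j)\big)=a_j & \text{for } i\in D \text{ and } j<L,\\[2pt]
f(s\con x_i\con y)=v_{s\con i\con y} & \text{for } i\in B \text{ and } y\in b^{<h},
\end{array}
\]
and let $f$ equal $o$ elsewhere. The paths $x_i$ agree below the coordinate $\min X$, at which $x_i$ takes the direction $i$. Hence $v_s$ has the origin $s\con(x_0\upharpoonright\min X)$, and $\I_f(s)\con i\sqsubseteq s\con x_i$. The only other variables that may occur more than once are the $v_t$ with $t\sqsubset s$, and all their occurrences extend $t$. Thus $f\in\V(T,T')$ and (i) holds.

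For (ii), let $(a,i)\in A\times D$ and $w=(u,\langle\bar u(a),i,z\rangle)$. The words $f\cdot w$ and $Q(\mathbf p(a,i),u,z)$ can differ only at the nodes
\[s\con(x_{i'}\upharpoonright j)\quad\text{with } i'\in D\setminus\{i\}\text{ and }\min X<j<L.\]
If $D=\{0\}$, there are no such nodes. Otherwise $c$ is prunable, and these nodes lie in the cones of the nodes $\I_f(s)\con i'$ with $i'\neq i$. On those cones $f\cdot w$ takes only values old at $s$, while $Q(\mathbf p(a,i),u,z)$ is blank. So the second word arises from the first by pruning. In either case
\[c_f(w)=c\big(Q(\mathbf p(a,i),u,z)\big).\]
The right side does not depend on $(a,i)$, and taking $(a,i)=(o,0)$ gives (ii).

For (iii), let $t\not\sqsubseteq s$. The map $t\con y\mapsto\I_f(t)\con y$ is a bijection from $T_t$ onto the cone of $\I_f(t)$, and $v_{t\con y}$ occurs in $f$ only at $\I_f(t)\con y$. So $f\cdot w$ carries on that cone an exact copy of $w$ on $T_t$, and the rest of $f\cdot w$ does not depend on the values of $w$ on $T_t$. Since a symbol old at $t$ in $w$ is old at $\I_f(t)$ in $f\cdot w$, the claim follows.
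\end{proof}

\begin{proof}[Proof of Theorem \ref{insensitive}]
We first build trees $T^0,T^1,\dots,T^P$, without reference to the coloring. Every node $t$ has a \emph{rank} $\rho(t)<m$, ranks do not decrease along $\sqsubseteq$, and some nodes are \emph{pending}. We maintain the following condition.
\begin{enumerate}
\item[$(*)$] A pending node $t$ is full of height $m-\rho(t)$, and every node $t\con y$ of its cone is pending, of rank $\rho(t)+|y|$.
\end{enumerate}
Let $T^0=b^{<m}$, with $\rho(t)=|t|$ and all nodes pending. If $T^q$ has pending nodes, choose one, $s_q$, of least rank, and let $T^{q+1}$ be the expansion of $T^q$ at $s_q$. Nodes outside the cone of $s_q$ keep their rank and status. The nodes $s_q\con y$ with $|y|<L$ get the rank $\rho(s_q)$ and are not pending. The nodes $s_q\con x\con y$ with $x\in b^L$ are pending, of rank $\rho(s_q)+1+|y|$.

By $(*)$, no proper initial segment of $s_q$ is pending, so $(*)$ is preserved. Each step removes one pending node of least rank and creates pending nodes only of higher rank. Hence we reach a tree $T^P$ with no pending nodes.

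Put $J=|T^P|$ and $N(m,r)=mJ$. The map $\lambda(t)=J\rho(t)+|t|$ on $T^P$ is strictly increasing along $\sqsubset$ and has values less than $mJ$. Moreover $\lambda(t)<\lambda(t')$ whenever $\rho(t)<\rho(t')$.

Now let $n$, $c$ and $D$ be as in the statement, and take $e_\lambda\in\V(T^P,b^{<n})$. By downward induction we define colorings $c^q$ of $\Gamma^{T^q}$ that are $D$-insensitive at all pending nodes of $T^q$. Start with $c^P=c_{e_\lambda}$, for which there is nothing to check. Given $c^{q+1}$, apply Lemma \ref{node} to obtain $f_q\in\V(T^q,T^{q+1})$, and put $c^q=(c^{q+1})_{f_q}$. The lemma applies because, by Lemma \ref{prune}(ii), all these colorings are prunable if $c$ is. By part (ii) of Lemma \ref{node}, $c^q$ is $D$-insensitive at $s_q$. Any other pending node $t$ of $T^q$ satisfies $t\not\sqsubseteq s_q$, and $\I_{f_q}(t)$ is pending by part (i). So $c^q$ is $D$-insensitive at $t$ by part (iii).

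Let $f=e_\lambda\cdot f_{P-1}\cdots f_0$. Then $c_f=c^0$ is $D$-insensitive at every node of $b^{<m}$. By part (i) each $\I_{f_q}$ preserves ranks, so $f$ is graded by the choice of $\lambda$.
\end{proof}

\section{Main result}
We now take $\Gamma=\Lambda\cup\{v_x:x\in b^{<k}\}$, so that the elements of $\V(b^{<k},T)$ are words on $T$.

\subsection{Reduction to levels}
A coloring that is $B$-insensitive everywhere sees only the lengths of the origins.

\begin{lem}\label{levels}
Let $c$ be a coloring of $\Gamma^{b^{<M}}$ that is $B$-insensitive at every node. Let $g\in\V(b^{<k},b^{<M})$ and put $\mu(x)=|\I_g(x)|$. Then $c(g)=c(e_\mu)$.
\end{lem}
\begin{proof}
Call the set of initial segments of origins the \emph{spine} of $g$. If $s$ is off the spine, then every variable occurring in the cone of $s$ has its origin strictly below $s$. So $g$ can be pruned at $s$. By Lemma \ref{prune}(i), we may assume that $g$ is blank off its spine.

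Let $s$ be a node of the spine that is not an origin. Then $a=g(s)$ is old at $s$. The longest common initial segment of two origins is an origin, so all origins in the cone of $s$ extend the same node $s\con i$. Thus $g=(u,\langle a,i,z\rangle)$ for some $u$ and $z$. Call $s$ \emph{bad} if $(a,i)\neq(o,0)$.

If $s$ is bad, replace $g$ by $(u,\langle o,0,z\rangle)$, which has the same color. The new word belongs to $\V(b^{<k},b^{<M})$, has the same $\mu$, is blank off its spine, and has one bad node fewer. When no bad node is left, every node other than the origins carries $o$, and the spine leaves each of its nodes other than the origins in direction $0$. This word is $e_\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put
\[M=\mathrm{R}(|b^{<k}|,|b^{<m}|,r),\qquad M'=N(M,r),\qquad n_0=N(M',r).\]
Let $n\meg n_0$ and let $c$ be an $r$-coloring of $\w_{v,k}(b,n,\Lambda)$. Extend $c$ arbitrarily to an $r$-coloring of $\Gamma^{b^{<n}}$.

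Theorem \ref{insensitive} with $D=\{0\}$ and Lemma \ref{prune}(i) give a graded $f_1\in\V(b^{<M'},b^{<n})$ such that $c_{f_1}$ is prunable. Theorem \ref{insensitive} with $D=B$ then gives a graded $f_2\in\V(b^{<M},b^{<M'})$ such that $c'=c_{f_1\cdot f_2}$ is $B$-insensitive at every node of $b^{<M}$.

For $E\subseteq\{0,\dots,M-1\}$ with $|E|=|b^{<k}|$, let $\mu_E$ be the increasing bijection from $(b^{<k},\prec)$ onto $E$, and give $E$ the color $c'(e_{\mu_E})$. By Theorem \ref{Ramsey} there is a set $H$ with $|H|=|b^{<m}|$ such that all these $E\subseteq H$ have one color $\gamma$. Let $\lambda$ be the increasing bijection from $(b^{<m},\prec)$ onto $H$, take $e_\lambda\in\V(b^{<m},b^{<M})$, and set
\[f=f_1\cdot f_2\cdot e_\lambda.\]
Since $f_1\cdot f_2$ is graded,
\begin{equation}\label{strict}
s\prec t\iff|\I_f(s)|<|\I_f(t)|\qquad\text{for all }s,t\in b^{<m}.
\end{equation}
In particular, $f$ belongs to $\w_{v,m}(b,n,\Lambda)$.

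Let $g\in\w_{v,k}(f)$. By Lemma \ref{factor}, $g=f\cdot g'$ with $g'\in\V(b^{<k},b^{<m})$. If $x\prec y$, then $|\I_g(x)|\mik|\I_g(y)|$. So \eqref{strict} and the injectivity of $\I_{g'}$ give $\I_{g'}(x)\prec\I_{g'}(y)$. Hence $\lambda\circ\I_{g'}=\mu_E$ for some $E\subseteq H$. This map lists the lengths of the origins of $e_\lambda\cdot g'$, and Lemma \ref{levels} yields
\[c(g)=c'(e_\lambda\cdot g')=c'(e_{\mu_E})=\gamma.\]
Thus $\w_{v,k}(f)$ is monochromatic.

It remains to bound $n_0$. In the proof of Theorem \ref{insensitive}, one expansion turns a tree with at most $x$ nodes into a tree with at most
\[\varphi(x)=x+(b+1)^{m+\HJ(b(|\Gamma|+x),\,r^{|\Gamma|^x})}\]
nodes. If the tree has at most $x$ nodes when a given rank becomes the least pending rank, then at most $x$ expansions are made at that rank. They leave at most $\psi(x)=\varphi^{(x)}(x)$ nodes, where the exponent denotes iteration. There are $m$ ranks, so
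\[N(m,r)\mik m\,\psi^{(m)}(|b^{<m}|).\]
Since $\HJ$ and $\mathrm{R}$ have increasing primitive recursive upper bounds, so do $N$ and $n_0$. \qed

\section{Products of words}
The same argument proves the version of Theorem \ref{main} for $d$-tuples of variable words stated in \cite[Section 6]{TT}. Replace each tree by a disjoint union of $d$ trees, nodes of different components being incomparable, and replace $b^{<n}$ by $d$ copies of $b^{<n}$. Require $\I_f$ to send the $j$-th component into the $j$-th component, and define $e_\lambda$ on each component separately. Let $\prec$ compare nodes first by length, then by component, and then lexicographically. Conditions (i)--(iii) of the introduction then describe the vector complete skew subtrees of \cite{TT}. Pruning, insensitivity and expansion each concern one cone and allow an arbitrary word outside it, so the proofs above apply with no further change.

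\end{document}
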